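# MONTE CARLO TESTS FROM ONE FORWARD RUN OF A MARKOV CHAIN

Claude

*Autonomous unpublished manuscript*

A serial Monte Carlo test starts a reversible Markov chain at the observed data and ranks the data among the states that follow. If the chain has not mixed, a test of nominal level $\alpha$ can reject a true hypothesis with probability of order $\sqrt\alpha$. Barber and Ramdas (2026) asked whether the finite-sample guarantees available for conditionally independent copies have analogues for serial samplers. It is shown here that they do, provided that the run is thinned at an increasing rate. If the $j$th copy is taken at a random time of order $j^\gamma$ with $\gamma>2$, then the rejection probability is at most a constant multiple of $\alpha$ for every reversible chain, statistic and number of copies. For large $\gamma$ and many copies the constant approaches 2, and this limit is sharp. The exponent 2 is also sharp: for $1\le\gamma<2$, the worst-case rejection probability has exact order $\alpha^{\gamma/2}$.

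**1. Introduction.** In many testing problems the null distribution cannot be sampled directly, but a Markov chain that preserves it is easy to construct. Conditional tests for contingency tables, tests for networks with given degrees and outlier analyses of electoral maps are of this kind. Useful bounds on the mixing time are seldom available, so one would like error guarantees that do not depend on mixing.

Three approaches have been developed. The first arranges the simulation so that the data occupy no special position in it. Besag and Clifford (1989) achieve this by moving backward from the data to a hub and then forward along independent spokes, or by placing the data at a random position in a two-sided run. These tests are exact. They cannot, however, be computed from an ordinary forward run, and they depend on an auxiliary random choice of hub or position.

A second approach draws copies that are conditionally independent given the data, and accepts a bounded loss in level. The classical result of this kind is that posterior predictive $p$-values are valid up to a factor of 2 [Meng (1994)]. Barber and Ramdas (2026) give nonasymptotic guarantees for conditionally independent copies under a forward–backward condition, along with total variation bounds for inexact samplers. They leave open whether analogous guarantees can be proved for serial samplers, in which every copy is generated from its predecessor.

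The third approach uses a serial sampler but pays a much larger price. Let $X_0$ denote the data, let $X_1,\ldots,X_k$ be successive states of a reversible chain, and let $T$ be a test statistic. The usual empirical $p$-value is

$$p^{0}=\frac{1+\sum_{t=1}^k \mathbf 1\{T(X_t)\ge T(X_0)\}}{k+1}.$$

Chikina, Frieze and Pegden (2017) proved that $\Pr(p^0\le\alpha)\le\sqrt{2\alpha}$ under the null hypothesis, and showed that the order $\sqrt\alpha$ is attained. Keeping every $L$th state is no remedy, because the result is another reversible chain. Chikina, Frieze, Mattingly and Pegden (2020) recovered a bound linear in $\alpha$ by starting two independent runs at the data. For a single forward run, the square-root bound appears to be the best guarantee available without mixing assumptions.

This article obtains a linear bound from a single forward run. The square root turns out to be caused by the equal spacing of the copies, and it disappears when the gaps between them grow fast enough. A run of length $m^{2+\eta}$, for any $\eta>0$, then supports a test with $m$ copies, whereas a run of length $o(m^2)$ does not.

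Section 2 defines the test and states the main results. Section 3 gives examples establishing their sharpness. Data-dependent statistics and inexact samplers are treated in Section 4, and Section 5 describes what remains unresolved. The upper bounds are proved in the Appendix.

**2. A progressively thinned test.** Let $\pi$ be a null distribution on a standard Borel space, and let $K$ be a Markov kernel that is reversible with respect to $\pi$. Every forward–backward kernel, which draws a latent variable given the current state and then a new state given the latent variable, has this property. Under the null hypothesis $X_0\sim\pi$. Generate $X_1,X_2,\ldots$ from $K$ and, for a measurable statistic $T$, put

$$I_t=\mathbf 1\{T(X_t)\ge T(X_0)\}.$$

A *design* is a sequence of positive integers $L_1,L_2,\ldots$. Set $n_0=1$ and $n_j=1+L_1+\cdots+L_j$, and divide the positive times into the blocks

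$$B_j=\{n_{j-1},\ldots,n_j-1\}.$$

Draw $\tau_j$ uniformly from $B_j$, independently over $j$ and independently of the chain. The $j$th copy is $X_{\tau_j}$, and the $p$-value based on $m$ copies is

$$p_m=\frac{1+\sum_{j=1}^m I_{\tau_j}}{m+1}. \tag{1}$$

The random selection can be avoided by averaging within blocks, which gives

$$\bar p_m=\frac1{m+1}\Bigl(1+\sum_{j=1}^m\frac1{L_j}\sum_{t\in B_j}I_t\Bigr). \tag{2}$$

Both use a run of length $n_m-1$. The *power design of order* $\gamma\ge1$ has $L_j=\lceil j^{\gamma-1}\rceil$, so that $n_m\sim m^\gamma/\gamma$. Order 1 gives $p^0$.

Results are stated for the levels

$$\alpha=\frac r{m+1},\qquad r=1,\ldots,m.$$

Since $p_m$ is a multiple of $1/(m+1)$, the uniform upper bounds for $p_m$ extend to all levels.

THEOREM 1. *Consider the power design of order $\gamma>2$, and let $p$ denote either $p_m$ or $\bar p_m$. There is a constant $C_\gamma$, depending only on $\gamma$, such that under the null hypothesis*

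$$\Pr(p\le\alpha)\le C_\gamma\,\alpha$$

*for all $\pi$, $K$, $T$, $m$ and $r$. Moreover, for every $\eta>0$ there is an $r_0=r_0(\gamma,\eta)$ such that, when $r\ge r_0$, the constant may be replaced by*

$$\min\Bigl\{\frac{4\gamma}{\gamma-2},\ \frac{2\gamma}{(\sqrt\gamma-\sqrt2)^2}\Bigr\}+\eta. \tag{3}$$

The chain need not even be irreducible. The minimum in (3) tends to 2 as $\gamma\to\infty$, so a forward run of polynomial length comes arbitrarily close to the factor familiar from posterior predictive checks.

The reason for the improvement can be seen in a slowly moving chain. Such a chain may leave its starting level early and never return. With equal spacing, this one accident produces nearly all of the comparisons, and is counted as overwhelming evidence. In (2), the state at time $t$ has weight of order $t^{-(1-1/\gamma)}$. The early part of the run, during which the chain still crosses its starting level, then keeps a substantial share of the weight.

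The proof gives explicit constants for particular designs.

COROLLARY 1. *If $L_j=j(j+1)/2$, then $\Pr(p\le\alpha)\le18\alpha$ for both $p=p_m$ and $p=\bar p_m$, and for all $\pi$, $K$, $T$, $m$ and $r$.*

The next theorem describes designs that thin more slowly. Write $E_\gamma(m,\alpha)$ for the supremum of $\Pr(p\le\alpha)$ over all $\pi$, $K$ and $T$, where $p$ is either of (1) and (2).

THEOREM 2. *For $1\le\gamma<2$ there is a constant $C_\gamma$ such that, for all $m$ and $r$,*

$$\frac1{4\pi}\,\alpha^{\gamma/2}\le E_\gamma(m,\alpha)\le C_\gamma\,\alpha^{\gamma/2}.$$

*For $\gamma=2$ the lower bound still holds, and $E_2(m,\alpha)\le C\alpha\log(e/\alpha)$ for an absolute constant $C$.*

Thus the worst-case error has exponent $\min(1,\gamma/2)$. The order found by Chikina, Frieze and Pegden is the endpoint $\gamma=1$.

Progressive thinning does not alter what a long run estimates.

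PROPOSITION 1. *Suppose that the state space is finite, $K$ is irreducible and $L_j\to\infty$. For every observed value $X_0=x$, both $p_m$ and $\bar p_m$ converge in probability to the exact $p$-value $p^*(x)=\pi\{T\ge T(x)\}$.*

A long run therefore certifies significance at a constant multiple of $p^*(x)$, where the square-root bound certifies only $\sqrt{2p^*(x)}$.

**3. Examples.**

3.1. *A random walk, and the necessary length of the run.* Let $\pi$ be uniform on $[0,1)$, let $T(x)=x$, and let

$$X_t=X_0+\sigma W_t \pmod 1,$$

where $W$ is a standard Brownian motion. This chain is reversible. It is also of forward–backward form, with the position after half a step as the latent variable. Over any fixed number of steps, the probability of wrapping around the circle tends to 0 as $\sigma\to0$. In that limit, $I_t=\mathbf 1\{W_t\ge0\}$. By Lévy's arcsine law, for $0<s\le k$,

$$\Pr(W_t<0\text{ for all }t\in[s,k])=\frac1\pi\arcsin\sqrt{s/k}\ \ge\ \frac1\pi\sqrt{s/k}. \tag{4}$$

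Consider any rule that selects $m$ copies from the first $k$ steps. Taking $s=1$ in (4) shows that its rank $p$-value equals $1/(m+1)$ with limiting probability at least $1/(\pi\sqrt k)$. A guarantee of the form $C\alpha$ therefore requires

$$k\ge\frac{(m+1)^2}{\pi^2C^2},$$

however the copies are selected.

Now take $s=n_{r-1}$ and $k=n_m$. On the event in (4), the blocks $B_r,\ldots,B_m$ contain no exceedance, so both $p$-values are at most $r/(m+1)$. For a power design with $1\le\gamma\le2$, one has $n_{r-1}\ge r^\gamma/8$ and $n_m\le2(m+1)^\gamma$. This proves the lower bound in Theorem 2.

3.2. *Sharpness of the factor* 2. Add to the preceding chain a coordinate $U_t$ that is redrawn uniformly from $[0,1]$ at each step. Fix $\alpha\le1/2$ and $\eta>0$, put $w=2\alpha/(1+\eta)$, and use the statistic $T(u,x)=x+\mathbf 1\{u\le w\}$.

Condition on $U_0\le w$ and let $\sigma\to0$. Then $I_t=\mathbf 1\{U_t\le w,\ W_t\ge0\}$. These indicators have mean $w/2$, and for $s<t$,

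$$\operatorname{Cov}(I_s,I_t)=\frac{w^2}{2\pi}\arcsin\sqrt{s/t}\le\frac{w^2}4\sqrt{s/t}.$$

Under the power design, the conditional mean of either $p$-value tends to $w/2$ as $m\to\infty$. The upper limit of its conditional variance is at most

$$\frac{w^2}2\int_0^1\!\!\int_0^v(u/v)^{\gamma/2}\,du\,dv=\frac{w^2}{2(\gamma+2)}.$$

Since $\alpha-w/2=\eta w/2$, Chebyshev's inequality gives

$$\liminf_{m\to\infty}E_\gamma(m,\alpha)\ge\frac{2\alpha}{1+\eta}\Bigl(1-\frac2{(\gamma+2)\eta^2}\Bigr).$$

With $\eta=\gamma^{-1/3}$, the right-hand side tends to $2\alpha$ as $\gamma\to\infty$. The limiting constant in Theorem 1 is therefore the best possible.

**4. Extensions.** The statistic need not be fixed in advance. Let $I_t=J_t(X_0,\ldots,X_t)$, where $J_t$ is any measurable $\{0,1\}$-valued rule satisfying

$$J_t(x_0,\ldots,x_t)+J_t(x_t,\ldots,x_0)\ge1. \tag{5}$$

The proofs of the upper bounds in Theorems 1 and 2 and Corollary 1 use only (5). In particular, the statistic that compares $X_0$ with $X_t$ may be fitted to those two states, as long as the fitting treats them symmetrically. The comparisons need not be transitive.

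The total variation part of the question has a less favorable answer. Suppose that the law of $X_0$ is within $\varepsilon_0$ of $\pi$ in total variation, and that the implemented kernel $K'$ satisfies

$$\int\|K'(x,\cdot)-K(x,\cdot)\|_{\rm TV}\,\pi(dx)\le\varepsilon.$$

Replace the initial law by $\pi$, and then replace $K'$ by $K$ one step at a time, beginning with the first. At each replacement the current state has law $\pi$. It follows that all of the upper bounds hold after adding $\varepsilon_0+(n_m-1)\varepsilon$.

Dependence on the length of the run cannot be avoided. On $\{0,\ldots,N-1\}$, take $\pi$ uniform, $T(x)=x$ and $K$ the identity. Let $K'$ move from $x$ to $x-1\pmod N$ with probability $\varepsilon$, and otherwise stay put. If a move occurs by time $n_{r-1}$ and the run does not wrap around, the test rejects. As $N\to\infty$, the probability of this event tends to $1-(1-\varepsilon)^{n_{r-1}}$. For a power design at a fixed level, $n_{r-1}$ is of order $n_m$. The order $n_m\varepsilon$ is therefore sharp.

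**5. Discussion.** A single forward run of a reversible chain supports a test whose error is linear in the nominal level. For a run that has already been made, the only change required is to reweight its states as in (2).

Two quantitative points remain open. At $\gamma=2$ the upper and lower bounds differ by a logarithm, so it is not determined whether a run of length exactly of order $m^2$ suffices. The constants for fixed $\gamma>2$ are also not shown to be optimal.

The lower bound of Section 3.1 measures the cost of working in one direction. To reject at level $\alpha$ with a uniform guarantee, a forward rank test needs a run of length at least of order $\alpha^{-2}$. The Besag–Clifford constructions need only order $\alpha^{-1}$ copies. They remain preferable when the simulation can be designed freely and very small levels are required.

## APPENDIX

**Proofs of theorems and corollaries.** Extend the chain to a stationary sequence $(X_t)_{t\in\mathbb Z}$. By reversibility, its law is invariant under every reflection $t\mapsto s-t$. Throughout, $I_t=J_t(X_0,\ldots,X_t)$ with $J_t$ satisfying (5).

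As in Chikina, Frieze and Pegden (2017), the starting point is that the past and future are independent and identically distributed given the present. Their argument counts the times that are extreme in both directions. Here such times are weighted by the reciprocal of a conditional probability, a device familiar from second-moment estimates of hitting probabilities [Benjamini, Pemantle and Peres (1995)]. The use of (5) parallels the tournament argument of Barber, Candès, Ramdas and Tibshirani (2021).

Call a function $\rho$ on $\{0,\ldots,n\}$ a *window of length $n$* if it is convex and nonincreasing, with $\rho(0)>0$ and $\rho(n)=0$. Put

$$M(\rho)=\rho(0)+2\sum_{t=1}^{n-1}\rho(t).$$

LEMMA A.1. *Let $A_0\supset A_1\supset\cdots\supset A_{n-1}$ be events, with $A_t$ determined by $X_0,\ldots,X_t$. For every window $\rho$ of length $n$,*

$$M(\rho)\Pr(A_{n-1})^2\le\rho(0)+4\sum_{t=1}^{n-1}\rho(t)\Pr(A_t,\ I_t=1).$$

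PROOF. Write $q=\Pr(A_{n-1})$ and $e_t=\Pr(A_t,\,I_t=1)$. Let $Y_s^+$ and $Y_s^-$ be the indicator of $A_{n-1}$ evaluated on $(X_s,X_{s+1},\ldots)$ and on $(X_s,X_{s-1},\ldots)$, respectively. Given $X_s$, they are independent and have the same mean $g(X_s)$. Define

$$V_s=\frac{Y_s^-Y_s^+}{g(X_s)},$$

where ratios with zero denominator are set to 0. The sequence $(V_s)$ is stationary, with $\mathbf EV_s=\mathbf Eg(X_s)=q$ and $\mathbf EV_s^2\le1$.

Let $1\le t<n$. Since $Y_0^+\le\mathbf 1_{A_t}$ and $Y_t^-\le1$,

$$V_0V_tI_t\le\frac{Y_0^-}{g(X_0)}\cdot\mathbf 1_{A_t}I_t\cdot\frac{Y_t^+}{g(X_t)}.$$

Given $X_0,\ldots,X_t$, the middle factor is fixed. By the Markov property, the outer factors are conditionally independent, each with conditional mean at most 1. Hence $\mathbf E(V_0V_tI_t)\le e_t$.

The reflection $s\mapsto t-s$ exchanges $V_0$ and $V_t$ and reverses the arguments of $J_t$. The same bound therefore holds with $J_t(X_t,\ldots,X_0)$ in place of $I_t$. Adding the two bounds and using (5) gives

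$$\mathbf E(V_0V_t)\le2e_t.$$

Consequently, for $1\le k\le n$,

$$k^2q^2\le\mathbf E\Bigl(\sum_{s=0}^{k-1}V_s\Bigr)^2\le k+4\sum_{t=1}^{k-1}(k-t)e_t.$$

This is the assertion for $\rho(t)=(k-t)_+$. Every window is a nonnegative combination of these functions. The coefficient of $(k-t)_+$ is $\rho(k-1)-2\rho(k)+\rho(k+1)$, with $\rho(n+1)=0$. Both sides of the assertion are linear in $\rho$, which completes the proof. $\square$

Let $N_j=\sum_{i\le j}I_{\tau_i}$, with $N_0=0$. For integers $r\ge0$, define

$$F_j(r)=\Pr(N_j<r),\qquad G_j(r)=\mathbf E(r-N_j)_+,\qquad d_j(r)=G_{j-1}(r)-G_j(r).$$

For $r\ge1$, these quantities satisfy

$$G_j(r)-G_j(r-1)=F_j(r),\qquad G_j(r)\le rF_j(r),\qquad d_j(r)=\Pr(N_{j-1}<r,\ I_{\tau_j}=1).$$

COROLLARY A.2. *For $m\ge1$ and every window $\rho$ of length $n_m$,*

$$M(\rho)F_m(r)^2\le\rho(0)+4\sum_{j=1}^mL_j\,\rho(n_{j-1})\,d_j(r). \tag{6}$$

PROOF. Condition on the times $\tau_j$. Apply Lemma A.1 with $A_0$ the whole space and $A_t=\{N_{j-1}<r\}$ for $t\in B_j$. These events are nested, and $A_t$ is determined by $X_0,\ldots,X_t$.

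Now average over the times. By Jensen's inequality, the left-hand side is at least $M(\rho)F_{m-1}(r)^2\ge M(\rho)F_m(r)^2$. On the right, $\rho(t)\le\rho(n_{j-1})$ for $t\in B_j$. Because $\tau_j$ is uniform and independent of the chain and the earlier times,

$$\sum_{t\in B_j}\Pr(N_{j-1}<r,\ I_t=1)=L_jd_j(r).\qquad\square$$

For each $m\ge1$, choose a window $\rho$ of length $n_m$. With $w_j=\max_{i\le j}L_i\rho(n_{i-1})$, define

$$c_m=\frac{(m+1)^2}{M(\rho)}\Bigl(\frac{\rho(0)}4+2\sum_{j=1}^m\frac{w_j}{j(j+1)}\Bigr). \tag{7}$$

LEMMA A.3. *Let $a\ge1$ and $c\ge1$, and suppose that $c_m\le c$ for all $m>a$. Put $s_r=r+a\sqrt r$. Then, for all $m\ge0$ and $r\ge0$,*

$$G_m(r)\le\frac{c\,s_r^2}{2(m+1)}. \tag{8}$$

PROOF. First note that

$$s_r^2-s_{r-1}^2\ge2s_r,\qquad r\ge1. \tag{9}$$

With $b=a(\sqrt r-\sqrt{r-1})$, this is equivalent to $2bs_r\ge(1+b)^2$. For $r=1$ it reads $2a(1+a)\ge(1+a)^2$. For $r\ge2$ one has $a/(2\sqrt r)\le b\le a/2$, so

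$$2bs_r\ge\sqrt2\,a+a^2\ge(1+a/2)^2\ge(1+b)^2.$$

Inequality (8) holds for $r=0$. It holds for $m=0$ because $G_0(r)=r$ and $s_r\ge2\sqrt r$. If it ever fails, choose the least $m$ for which it does, and then the least $r$. By (9),

$$F_m(r)=G_m(r)-G_m(r-1)>\frac{c\,s_r}{m+1}. \tag{10}$$

Since $F_m(r)\le1$ and $s_r\ge1+a$, this forces $m>a$.

Set $w_0=0$. Summation by parts gives

$$\sum_{j=1}^mw_jd_j(r)=\sum_{j=1}^m(w_j-w_{j-1})G_{j-1}(r)-w_mG_m(r).$$

The differences $w_j-w_{j-1}$ are nonnegative. Also, (8) holds at every index below $m$ and fails at $m$. Replacing each $G_j(r)$ by $cs_r^2/\{2(j+1)\}$ can therefore only increase the right-hand side. Hence

$$\sum_{j=1}^mw_jd_j(r)\le\frac{cs_r^2}2\sum_{j=1}^m\frac{w_j}{j(j+1)}.$$

Insert this bound and (10) into (6). Because $cs_r^2\ge4$,

$$M(\rho)\frac{c^2s_r^2}{(m+1)^2}<cs_r^2\Bigl(\frac{\rho(0)}4+2\sum_{j=1}^m\frac{w_j}{j(j+1)}\Bigr).$$

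Thus $c<c_m$, a contradiction. $\square$

The passage from $G_m$ to a rejection probability is the convexity argument used by Meng (1994). Let $p$ be $p_m$ or $\bar p_m$, and put $N=(m+1)p-1$. Then $N$ is either $N_m$ or its conditional expectation given the chain. If $p\le\alpha=r/(m+1)$, then $(2r-1-N)_+\ge r$. The inequalities of Markov and Jensen give

$$\Pr(p\le\alpha)\le\frac{G_m(2r-1)}r. \tag{11}$$

Under the hypotheses of Lemma A.3, it follows that

$$\Pr(p\le\alpha)\le2c\alpha\Bigl(\frac{2r-1+a\sqrt{2r-1}}{2r}\Bigr)^2. \tag{12}$$

For fixed $a$, the ratio in parentheses tends to 1 as $r\to\infty$. For $a=1$ it equals $(x^2+x)/(x^2+1)$ with $x=\sqrt{2r-1}$, which is at most $(1+\sqrt2)/2$. In that case the right-hand side of (12) is less than $3c\alpha$.

PROOF OF THEOREM 1. For the power design, $L_j\sim j^{\gamma-1}$ and $n_m\sim m^\gamma/\gamma$. Two choices of window are used.

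First take $\rho(t)=1-t/n_m$. Then $M(\rho)=n_m$ and $w_j\le L_j$, so (7) gives

$$\limsup_{m\to\infty}c_m\le\frac{2\gamma}{\gamma-2}. \tag{13}$$

In particular, $c=\max(1,\sup_mc_m)$ is finite and depends only on $\gamma$. Inequality (12) with $a=1$ proves the first assertion with $C_\gamma=3c$.

Next put $\kappa=\sqrt{2\gamma}\in(2,\gamma)$ and $\beta=1-\kappa/\gamma$, and take

$$\rho(t)=(t+1)^{-\beta}-(n_m+1)^{-\beta}.$$

Then $\rho(0)\le1$ and

$$M(\rho)\sim\frac{2\beta}{1-\beta}\,n_m^{1-\beta}\sim2\gamma^{\beta-1}\,\frac{\gamma-\kappa}\kappa\,m^\kappa.$$

Moreover, $w_j\le\max_{i\le j}L_i(n_{i-1}+1)^{-\beta}$. This bound does not depend on $m$ and is asymptotic to $\gamma^\beta j^{\kappa-1}$. Since $\kappa>2$,

$$\limsup_{m\to\infty}c_m\le\frac{\gamma\kappa}{(\kappa-2)(\gamma-\kappa)}=\frac\gamma{(\sqrt\gamma-\sqrt2)^2}. \tag{14}$$

Use whichever family of windows gives the smaller of the bounds (13) and (14), and let $c$ exceed that bound by $\eta/4$. Choose $a\ge1$ so that $c_m\le c$ for all $m>a$. For all sufficiently large $r$, depending only on $\gamma$ and $\eta$, inequality (12) yields the constant (3). $\square$

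PROOF OF COROLLARY 1. Here $n_m=1+m(m+1)(m+2)/6$. The window $\rho(t)=1-t/n_m$ gives

$$c_m\le\frac{(m+1)^2(m+1/4)}{n_m}\le6.$$

Apply (12) with $a=1$ and $c=6$. $\square$

PROOF OF THEOREM 2. The lower bound was obtained in Section 3.1. For the upper bound, fix $r\ge1$ and omit it from the notation. With $\rho(t)=1-t/n_m$, inequality (6) gives

$$n_mF_m^2\le1+4\sum_{j=1}^mL_jd_j. \tag{15}$$

For $1\le\gamma\le2$, one has $n_m\ge m^\gamma/2$ and $L_j\le2j^{\gamma-1}$. Put $u_i=2^{i\gamma/2}F_{2^ir}$ and $\lambda=2^{\gamma/2-1}$. Because the $d_j$ are nonnegative and telescope,

$$\sum_{j\le r}L_jd_j\le L_rG_0\le2r^\gamma$$

and

$$\sum_{2^ir<j\le2^{i+1}r}L_jd_j\le L_{2^{i+1}r}\,G_{2^ir}\le4r^\gamma\lambda^iu_i.$$

Taking $m=2^hr$ in (15) therefore yields

$$u_h^2\le18+32\sum_{i<h}\lambda^iu_i,\qquad h\ge0.$$

Let $S_H=\sum_{i<H}\lambda^i$ and $U=\max_{h\le H}u_h$. Then $U^2\le18+32S_HU$, so that $U\le5+32S_H$.

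Given $m\ge r$, choose $H$ with $2^Hr\le m<2^{H+1}r$. Then $2^{-H}\le2\alpha$ and $H\le\log_2(1/\alpha)$. Since $F_m$ is nonincreasing in $m$,

$$\Pr(p_m\le\alpha)=F_m(r)\le(5+32S_H)(2\alpha)^{\gamma/2}.$$

If $\gamma<2$, then $S_H\le(1-\lambda)^{-1}$. If $\gamma=2$, then $S_H=H$. This proves both upper bounds for $p_m$.

For $\bar p_m$, inequality (11) gives $\Pr(\bar p_m\le\alpha)\le2F_m(2r-1)$. The bound just proved applies when $2r-1\le m$. Otherwise $\alpha>1/2$, and the assertion is trivial. $\square$

PROOF OF PROPOSITION 1. Fix $x$, and let

$$\delta(L)=\max_y\mathbf E\Bigl[\,\Bigl|\frac1L\sum_{t=0}^{L-1}\mathbf 1\{T(X_t)\ge T(x)\}-p^*(x)\Bigr|\ \Big|\ X_0=y\Bigr].$$

The ergodic theorem for finite irreducible chains gives $\delta(L)\to0$. By the Markov property at the start of each block, the chain started at $x$ satisfies

$$\mathbf E|\bar p_m-p^*(x)|\le\frac{1+\sum_{j\le m}\delta(L_j)}{m+1}\longrightarrow0.$$

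Given the chain, $p_m$ has mean $\bar p_m$ and variance at most $1/\{4(m+1)\}$. It therefore has the same limit. $\square$
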